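\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\mathbf e}\newcommand{\vs}{\mathbf s}\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}\newcommand{\vu}{\mathbf u}\newcommand{\vv}{\mathbf v}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The pressure of the Hofstadter model is nowhere analytic in the magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

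\begin{abstract}
We prove that the pressure of the ideal Fermi gas on the square lattice is a nowhere analytic function of the magnetic flux, at every positive temperature, chemical potential and anisotropy. Likewise, off the spectrum, the Lyapunov exponent of the almost Mathieu operator is nowhere analytic in the frequency. For non-critical coupling the same holds for the Cauchy transform of Lebesgue measure on the spectrum, which confirms the non-analyticity expected by Gorodetski and Kleptsyn for general analytic test functions. In all three cases the $k$-th derivatives grow like $(k!)^2R^{-k}$ near each irrational frequency, and we compute $R$. The proof combines complex flux, almost analytic extensions and theta functions.
\end{abstract}

\maketitle

\section{Introduction}

This article has two aims. The first is to decide whether the pressure of electrons on a lattice depends analytically on the magnetic field. We consider the ideal Fermi gas on $\Z^2$ with flux $\theta$ through each plaquette \cite{Har,Hof}. At positive temperature its pressure is a $C^\infty$ function of $\theta$, although the spectrum varies with $\theta$ in a fractal way. We prove that the pressure is analytic on no interval, however high the temperature. We deduce this from a theorem on the Lyapunov exponent of the almost Mathieu operator, which gives the exact growth rate of the derivatives near every irrational frequency. There are no exceptional parameters and no Diophantine conditions, and the isotropic model is included.

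The second aim is a method for such lower bounds. The functions in question are sums over closed paths, with phases given by the enclosed area, and the difficulty is to exclude cancellations. We move the flux into the upper half-plane, where a lattice of exponentially weak singularities appears. We then show that no function that is too regular on the real axis can produce them.

Expansions in powers of the field for Bloch electrons go back to Peierls, Kohn and Blount; see \cite{Nen} for their justification as asymptotic series. For periodic Schr\"odinger operators, smoothness in the field of infinite-volume quantities is due to Helffer and Sj\"ostrand \cite{HS}. Briet, Cornean and Savoie \cite{BCS} show in great generality that the finite-volume pressure is analytic and that its limit is smooth. Expansions of the Hofstadter pressure near rational flux are studied in \cite{GA,ST}. For uniformly hyperbolic analytic cocycles, the Lyapunov exponent is analytic in the energy and the potential, and $C^\infty$ in the frequency \cite{Av}. To our knowledge it has remained open whether smoothness in the flux can be improved to analyticity for the Hofstadter model.

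The closest earlier work is that of Gorodetski and Kleptsyn \cite{GK}. They prove that integrals of analytic functions over the almost Mathieu spectrum are analytic in the non-critical coupling and $C^\infty$ in the frequency. They expect analyticity in the frequency to fail for a general test function, and they support this by a generic non-analyticity result for a simpler model. We prove that it fails, on every interval, for explicit test functions.

We rely on several known tools: Avila's global theory \cite{Av}, Dyn'kin's description of Gevrey classes by almost analytic extensions \cite{Dyn}, and the functional equation of Appell--Lerch sums \cite{Zw}. The last step of the proof is modelled on Fabry's gap theorem. Theorem~\ref{thm:leb} also uses the trace formula of \cite{GK}, which builds on \cite{AvMS}.

Section~\ref{sec:results} states the results and derives the applications. Section~\ref{sec:strategy} describes the proof in five steps. Steps~1 and~2 are carried out in Section~\ref{sec:transfer}, Step~3 in Section~\ref{sec:res}, and Steps~4 and~5 in Section~\ref{sec:contour}.

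\section{Results}\label{sec:results}

We call $\theta$ irrational if $\theta/2\pi$ is. For complex $\theta$ we always write $y=\Im\theta$.

\subsection{Preliminaries}

Fix $\lambda>0$. For $\theta\in\R$ let $H_\theta$ act on square-summable functions on $\Z^2$ by
\[
(H_\theta\psi)(j,k)=\psi(j+1,k)+\psi(j-1,k)+\lambda e^{ij\theta}\psi(j,k+1)+\lambda e^{-ij\theta}\psi(j,k-1).
\]
A Fourier transform in $k$ decomposes $H_\theta$ into the almost Mathieu operators
\[
(H_{\theta,x}\psi)_j=\psi_{j+1}+\psi_{j-1}+\lambda(e^{ij\theta}x+e^{-ij\theta}x^{-1})\psi_j,\qquad |x|=1.
\]
Let $\Sigma_\theta$ be the spectrum of $H_\theta$ and $\nu_\theta$ its density of states, that is, the spectral measure of a single site. For $E\in\C\setminus\Sigma_\theta$ set
\[
\gamma(E,\theta)=\int\log|E-s|\,\nu_\theta(\dd s),\qquad \ell(E,\theta)=\gamma(E,\theta)-\log\lambda .
\]
We use the following standard facts \cite{DF}. The set $\Sigma_\theta$ is Hausdorff continuous in $\theta$, and $\nu_\theta$ is weakly continuous. For irrational $\theta$, the number $\gamma$ is the Lyapunov exponent (Thouless formula), and it is positive off the spectrum. Aubry duality $(\lambda,E)\mapsto(1/\lambda,E/\lambda)$ exchanges $\gamma$ and $\ell$, so $\ell$ is positive as well.

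\subsubsection*{Gevrey radius}
For $F$ smooth near $\theta_0\in\R$, let $R(F,\theta_0)$ be the supremum of the $\tau>0$ such that
\[
\sup_{\theta\in J}|F^{(k)}(\theta)|=O\bigl((k!)^2\tau^{-k}\bigr)\qquad(k\to\infty)
\]
for some open interval $J\ni\theta_0$. The radius $R$ is lower semicontinuous in $\theta_0$. It is infinite if $F$ is analytic near $\theta_0$, or Gevrey of order less than $2$. Adding a function of strictly larger radius does not change it.

A \emph{$\tau$-extension} of $F$ is a $C^1$ function $F^\sharp$ on a complex disc around $\theta_0$ that equals $F$ on the real axis and satisfies $\bar\partial F^\sharp=O(e^{-\tau/|y|})$.

\begin{lemma}\label{lem:ext}\hfill
\begin{enumerate}
\item[(a)] $R(F,\theta_0)$ is the supremum of the $\tau$ for which $F$ has a $\tau$-extension.
\item[(b)] Two $\tau$-extensions of $F$ differ by $O(y^{-1}e^{-\tau/y})$ for $\theta$ near $\theta_0$ with $y>0$.
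\item[(c)] Let $F_N$ be holomorphic on $\{|\theta-\theta_0|<\delta,\ N|y|<\tau_2\}$, with $F_{N+1}-F_N=O(e^{-\tau_1N})$. Then for every $\tau<\tau_1\tau_2$, the limit $F$ has a $\tau$-extension with $F^\sharp-F_N=O(e^{-\tau_1N}+e^{-\tau/|y|})$, uniformly in $N$.
\end{enumerate}
\end{lemma}

\noindent Part (a) is a form of Dyn'kin's theorem. The lemma is proved in Appendix~\ref{app}.

\subsection{Main theorems}

\begin{theorem}\label{thm:lyap}
Let $\lambda>0$, let $\theta_0$ be irrational and let $E\in\C\setminus\Sigma_{\theta_0}$. Then
\[
R\bigl(\gamma(E,\cdot),\theta_0\bigr)=4\,\gamma(E,\theta_0)\,\ell(E,\theta_0).
\]
In particular, $\gamma(E,\cdot)$ is nowhere analytic on the open set $\{\theta:E\notin\Sigma_\theta\}$.
\end{theorem}

The pressure of the Fermi gas at inverse temperature $\beta$ and chemical potential $\mu$ is
\[
P(\theta)=\frac1\beta\int\log\bigl(1+e^{-\beta(s-\mu)}\bigr)\,\nu_\theta(\dd s).
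\]

\begin{theorem}\label{thm:press}
Let $\lambda,\beta>0$ and $\mu\in\R$, and put $E_0=\mu+i\pi/\beta$. At every irrational $\theta_0$,
\[
R(P,\theta_0)=4\,\gamma(E_0,\theta_0)\,\ell(E_0,\theta_0).
\]
In particular, the pressure $P$ and the magnetization $P'$ are nowhere analytic on $\R$.
\end{theorem}

Following \cite{GK}, for $\lambda<1$ let $\Sigma^-_\theta$ be the intersection over $x$ of the spectra of $H_{\theta,x}$. For $\lambda>1$ let it be $\lambda$ times the corresponding set for $1/\lambda$. At irrational $\theta$ we have $\Sigma_\theta^-=\Sigma_\theta$. Set
\[
S(E,\theta)=\int_{\Sigma^-_\theta}\frac{\dd s}{E-s}.
\]

\begin{theorem}\label{thm:leb}
Let $\lambda\ne1$, let $\theta_0$ be irrational and let $E\in\C\setminus\Sigma_{\theta_0}$. Then
\[
R\bigl(S(E,\cdot),\theta_0\bigr)=2\,\gamma(E,\theta_0)\,\ell(E,\theta_0).
\]
\end{theorem}

\noindent The condition $\lambda\neq1$ is necessary, since $\Sigma^-_\theta$ has measure $4|1-\lambda|$.

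\subsection{Application to the Fermi gas}

\begin{proof}[Proof of Theorem~\ref{thm:press}, given Theorem~\ref{thm:lyap}]
Let $E_j=\mu+(2j+1)\pi i/\beta$. The product formula for $\cosh$ and $\int s\,\nu_\theta(\dd s)=0$ give
\[
\beta P(\theta)=\mathrm{const}+2\sum_{j\ge0}\bigl(\gamma(E_j,\theta)-\log|E_j|\bigr).
\]
The numbers $\gamma(E_j,\theta_0)$ increase strictly with $j$. By Theorem~\ref{thm:lyap}, each term with $j\ge1$ therefore has a larger radius than the term $j=0$. It remains to show that the radius of the tail $\sum_{j\ge J}$ tends to infinity with $J$.

The moment $m_k(\theta)=\int s^k\nu_\theta(\dd s)$ is a sum over closed paths of length $k$, whose signed areas are at most $k^2$ in modulus. Hence $m_k$ is entire and $|m_k(\theta)|\le(2+2\lambda)^ke^{k^2|y|}$. For large $J$ the tail equals $\sum_{k\ge2}c_km_k(\theta)$, where $|c_k|\le\sum_{j\ge J}|E_j|^{-k}\le C_J|E_J|^{-k}$. Lemma~\ref{lem:ext}(c) applies to the partial sums with $\tau_2=1$ and $\tau_1=\log|E_J|-1-\log(2+2\lambda)$, and $\tau_1\to\infty$.
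\end{proof}

By Baire's theorem it follows that the Taylor series of $P$ has radius of convergence zero at a dense $G_\delta$ set of fluxes. We do not determine its radius at a prescribed flux such as $\theta=0$.

\subsection{Application to Lebesgue measure on the spectrum}

Let $\lambda\ne1$ and $E>2+2\lambda$. The function $\varphi_E(s)=1/(E-s)$ is real analytic on $[-2-2\lambda,2+2\lambda]$, which contains all the spectra. By Theorem~\ref{thm:leb}, its integral over $\Sigma_\theta^-$ is nowhere analytic in $\theta$. If $\varphi$ is any analytic function on that interval, the same is true of $\varphi+t\varphi_E$ for all but countably many $t$. Indeed, on each interval with rational endpoints at most one $t$ gives an analytic integral. This is the behavior expected in \cite{GK} for a general test function. Two further cases considered there are not covered: the indicator of the part of the spectrum between two gaps, and the normalized measure at $\lambda=1$.

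\section{Proof strategy}\label{sec:strategy}

A heuristic explains the constant in Theorem~\ref{thm:lyap}. In an expansion over closed paths, a rectangle with sides $u,v$ has weight about $e^{-2\gamma u-2\ell v}e^{i\theta uv}$, and $\sum_{u,v}(uv)^ke^{-2\gamma u-2\ell v}$ grows like $(k!)^2(4\gamma\ell)^{-k}$. The proof does not use this expansion. Set $p=e^{i\theta}$ and $q=1/p$, so that $|q|=e^y$.

\smallskip
\textbf{Step 1: Holomorphic approximation.} The transfer matrices are hyperbolic on the annulus $|\log|x||<\ell$, which an orbit $x,qx,q^2x,\dots$ crosses in $2\ell/y$ steps. This gives holomorphic approximations, accurate to about $e^{-4\gamma\ell/y}$, of a function $L$ with $\Re L=\gamma$. Hence $R\ge4\gamma\ell$.

\smallskip
\textbf{Step 2: An exact solution.} For $y>0$ the potential grows exponentially in both directions, and the solution that decays on one side is an entire function of $x$. A zero of its Wronskian with the reflected solution defines an exact counterpart $\hat L$ of $L$.

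\smallskip
\textbf{Step 3: Resonances.} Let $w\approx e^L/\lambda$. The function $\hat L$ is holomorphic except very close to the points where $w^2p^m=1$ for some integer $m$. Seen from outside, each of these is a simple pole of strength $\lambda^{-2m}p^{m^2}$, up to a holomorphic factor that does not depend on $m$.

\smallskip
\textbf{Step 4: A bound on residue sums.} If $R>4\gamma\ell$, then $2\gamma=L+\bar L$ has an extension that is holomorphic up to an error much smaller than these poles. The residue theorem then bounds the sum of the residues against every holomorphic test function.

\smallskip
\textbf{Step 5: Test functions.} A theta function of size $e^{2\ell^2/y}$ removes the poles that come from $\bar L$. If $\gamma>\ell$, a second one removes all the other poles but one, and the bound fails because $4\ell^2<4\gamma\ell$. For $\lambda=1$ there is no room for a second factor. In that case we sum the residues by an Appell--Lerch identity, and a single Gaussian integral dominates the result.

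\subsubsection*{Conventions}
By duality we assume $\lambda\ge1$. We write $\gamma,\ell,q_0$ for the values at $\theta_0$. We choose a small $\eps>0$, then $\delta>0$ small depending on $\eps$, and from Section~\ref{sec:res} on an integer $n$ that is large depending on both. Always $|\theta-\theta_0|<2\delta$; the number $\delta$ is decreased finitely many times. Positive constants $C,c$, and those implied by $O(\cdot)$, do not depend on $\eps,\delta,n$ unless this is shown by a subscript.

\section{Transfer matrices at complex flux}\label{sec:transfer}

For $x\in\C\setminus\{0\}$ let
\[
A(x)=\begin{pmatrix}E-\lambda(x+x^{-1})&-1\\1&0\end{pmatrix},\qquad A_N(x)=A(q^{N-1}x)\cdots A(qx)A(x).
\]
If $H_{\theta,x}\psi=E\psi$, then $A(x)$ maps $(\psi_0,\psi_1)$ to $(\psi_{-1},\psi_0)$. On $\C^2$ we use the bilinear forms $\langle\vu,\vv\rangle=u_1v_1-u_2v_2$ and $\vu\wedge\vv=u_1v_2-u_2v_1$. The matrix $A(x)=A(1/x)$ is symmetric for the first form, so
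\begin{equation}\label{eq:adj}
\langle\vu,A_N(x)\vv\rangle=\langle A_N(x^*)\vu,\vv\rangle,\qquad x^*:=p^{N-1}/x .
\end{equation}
The index $N$ implicit in $x^*$ will be clear from the context. For linear forms $k,k'$ with determinant $k\wedge k'$ we have
\begin{equation}\label{eq:det}
k(\vu)k'(\vv)-k(\vv)k'(\vu)=(k\wedge k')(\vu\wedge\vv).
\end{equation}

\subsection{Holomorphic approximation}
Let $\mathcal A_\eps=\{|\log|x||\le\ell-\eps\}$.

\begin{lemma}\label{lem:split}
At $\theta=\theta_0$, the cocycle $A$ over $x\mapsto q_0x$ is uniformly hyperbolic on every circle $|x|=e^t$ with $|t|\ne\ell$. On $\{|\log|x||<\ell\}$ there are holomorphic $\ve,\vs,d$ with
\[
\ve\wedge\vs=1,\qquad A(x)\ve(x)=d(x)\ve(q_0x),\qquad A(x)\vs(x)=d(x)^{-1}\vs(q_0x),
\]
such that $|\log d-L^0|\le\eps/2$ on $\mathcal A_{\eps/2}$, for a constant $L^0$ with real part $\gamma$. Moreover $\langle\ve(q_0/x),\ve(x)\rangle\ne0$.
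\end{lemma}

\begin{proof}
We use two results of Avila \cite[Theorems 5 and 6]{Av} on analytic $SL(2,\C)$ cocycles over an irrational rotation. The Lyapunov exponent on $|x|=e^t$ is a convex, piecewise affine function of $t$ with integer slopes. Where it is positive and locally affine, the cocycle is uniformly hyperbolic.

In our case this function is even by \eqref{eq:adj}, equals $\gamma$ at $0$, and is $\log\lambda+|t|+o(1)$ at infinity. It therefore equals $\max(\gamma,\log\lambda+|t|)$, which gives the first claim. The invariant lines depend holomorphically on $x$, and on an annulus they have nowhere vanishing holomorphic sections. The mean of $\log|d|$ is $\gamma$ on every circle, so $\log d$ is single-valued; let $L^0$ be its constant term. Since $q_0$ is not a root of unity, we can remove any finite set of other Laurent coefficients of $\log d$ by multiplying $\ve$ by the exponential of a Laurent polynomial.

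Finally, if $J$ swaps the coordinates, then $JA(x)J=A(1/x)^{-1}$. Hence $J\ve(q_0/x)$ spans the stable line at $x$, and $\langle\ve(q_0/x),\ve(x)\rangle=\ve(x)\wedge J\ve(q_0/x)\ne0$.
\end{proof}

Now let $\theta$ be complex. Call $(N,x)$ \emph{admissible} if $x,x^*\in\mathcal A_\eps$, and define
\[
a_N(x)=\langle\ve(x^*),A_N(x)\ve(x)\rangle,\qquad
\vg_N(x)=\frac{A_N(x^*)\ve(x^*)}{a_N(x)},\qquad
d_N(x)=\frac{a_{N+1}(x)}{a_N(qx)} .
\]
The definitions and \eqref{eq:adj} give
\begin{equation}\label{eq:rel}
a_N(x^*)=a_N(x),\qquad\langle\vg_N(x),\ve(x)\rangle=1,\qquad A(x)\vg_N(qx)=d_N(x)\vg_{N+1}(x).
\end{equation}

\begin{lemma}\label{lem:cone}
For admissible $(N,x)$ we have $\bigl|\log|a_N|-\gamma N\bigr|\le\eps N+C_\eps$, $\|\vg_N\|\le C_\eps$, $|\log d_N-L^0|\le\eps$, and
\begin{equation}\label{eq:contr}
\|\vg_{N+1}-\vg_N\|+|d_{N+1}-d_N|\le C_\eps e^{-2(\gamma-\eps)N}.
\end{equation}
\end{lemma}

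\begin{proof}
All orbit segments involved stay in $\mathcal A_{\eps/2}$. In the frames $(\ve,\vs)$ at $x$ and $qx$, the matrix $A(x)$ is $\diag(d,d^{-1})+O_\eps(\delta)$. So a cone of slope $O_\eps(\delta)$ around $\ve$ is invariant, and $A_N(x^*)\ve(x^*)$ is a scalar multiple of $\ve(q_0/x)+O_\eps(\delta)$. The scalar has modulus between $e^{(\gamma-\eps)N}$ and $e^{(\gamma+\eps)N}$. With the last claim of Lemma~\ref{lem:split} this gives the bounds on $a_N$ and $\vg_N$. By \eqref{eq:rel},
\[
d_N(x)=\langle\vg_N(qx),A(x)\ve(x)\rangle=d(x)\langle\vg_N(qx),\ve(q_0x)\rangle=d(x)\bigl(1+O_\eps(\delta)\bigr).
\]
Since $\det A_N=1$, we have $\vg_{N+1}\wedge\vg_N=\bigl(A(px^*)\ve(px^*)\bigr)\wedge\ve(x^*)/(a_Na_{N+1})$. Both vectors lie on the line $\langle\cdot,\ve(x)\rangle=1$, so $\|\vg_{N+1}-\vg_N\|\le C_\eps|a_Na_{N+1}|^{-1}$. The displayed formula transfers this bound to $d_N$.
\end{proof}

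For $N|y|<2\ell-4\eps$ the circle $|x|=e^{-Ny/2}$ is admissible. Let $L_N(\theta)$ be the mean of $\log d_N$ over it. The mean is the same on all admissible circles, so $L_N$ is holomorphic and
\begin{equation}\label{eq:LN}
|L_{N+1}-L_N|\le C_\eps e^{-2(\gamma-\eps)N}.
\end{equation}
We apply Cauchy's estimate to each difference, on discs of radius of order $1/N$, and sum. After decreasing $\delta$ this gives
\begin{equation}\label{eq:tame}
|L_N'|+|L_N''|\le C_\eps\qquad(N|y|\le\ell).
\end{equation}

For real $\theta$ let $L=\lim L_N$. By \eqref{eq:rel}, the limit $\vg_\infty(q/x)$ is a nowhere vanishing section of the unstable bundle over $|x|=1$, continuous in $(x,\theta)$, with multiplier $d_\infty(1/x)$. Thus $L$ is the mean logarithm of that multiplier, and $\Re L=\gamma(E,\cdot)$. Another such section changes $L$ only by $i(k\theta+2\pi k')$ with constant integers $k,k'$. Up to this ambiguity, $L$ depends neither on $\eps$ nor on the base point $\theta_0$. Lemma~\ref{lem:ext} and \eqref{eq:LN} now yield
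\begin{equation}\label{eq:lower}
R(\gamma(E,\cdot),\theta_0)\ge R(L,\theta_0)\ge4\gamma\ell .
\end{equation}

For the energy $\bar E$ we use the section $\overline{\ve(1/\bar x)}$ and mark the resulting objects with a superscript $-$. On the real axis $L_N^-=\overline{L_N}$, so $2\gamma(E,\cdot)=L+L^-$.

\subsection{The entire solution}
From now on $y>0$. The matrix $T(x)=-(x/\lambda)A(x)$ is a polynomial in $x$, with $T(0)=\diag(1,0)$. Therefore
\[
\vf(x)=\lim_{N\to\infty}T(px)T(p^2x)\cdots T(p^Nx)\binom10
\]
converges locally uniformly. It is entire in $x$ and holomorphic in $\theta$, and it satisfies $\vf(qx)=T(x)\vf(x)$ and $\vf(0)=\binom10$.

\begin{lemma}\label{lem:f}
For $|x|\le e^{-\ell+20\eps}$ we have $\|\vf(x)\|=e^{O(\eps/y)}$.
\end{lemma}

\begin{proof}
At $\theta_0$, the invariant lines on $0<|x|<e^{-\ell}$ tend to the coordinate axes as $x\to0$, because $T(0)=\diag(1,0)$. So they are spanned by a holomorphic frame on the full disc, with determinant $1$ and equal to the standard frame at $0$. In this frame $T=\diag(t,x^2/(\lambda^2t))$, where $t$ has no zeros and $t(0)=1$. As in Lemma~\ref{lem:split}, we arrange that $|\log t(x)|\le\eps|x|$ for $|x|\le e^{-\ell-\eps}$.

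Passing from $\theta_0$ to $\theta$ changes this matrix by $O_\eps(\delta|x|)$. Hence the cone of slope $1$ is invariant, and inside it the first coordinate is multiplied by $e^{O(\eps|x|)}$. Since $\vf(p^Nx)\to\binom10$ and $\sum_N|p|^N=O(1/y)$, the claim holds for $|x|\le e^{-\ell-\eps}$. The remaining $x$ are reached in $O(\eps/y)$ steps, in which $\|T^{\pm1}\|\le C$.
\end{proof}

Define
\[
\alpha_N(x)=\langle\vg_N(x),\vf(x)\rangle,\qquad b(x)=\vf(x)\wedge\ve(x),\qquad W(x)=\langle\vf(x),\vf(q/x)\rangle .
\]
From \eqref{eq:rel} and Lemma~\ref{lem:cone} we get
\begin{equation}\label{eq:alpha}
\alpha_N(qx)=-\frac x\lambda\,d_N(x)\,\alpha_{N+1}(x),\qquad\|\vf\|\le C_\eps(|\alpha_N|+|b|).
\end{equation}
The symmetry of $A$ gives $W(qx)=x^2W(x)$. So $\langle\vf(x^*),A_N(x)\vf(x)\rangle$, which is a monomial times $W(q^Nx)$, is also a monomial times $W(x)$. Apply \eqref{eq:det} to the forms $\langle\vf(x^*),\cdot\rangle$, $\langle\ve(x^*),\cdot\rangle$ and the vectors $A_N(x)\vf(x)$, $A_N(x)\ve(x)$. For admissible $(N,x)$ we find
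\begin{equation}\label{eq:W}
W(x)=(\text{nowhere vanishing factor})\cdot\Bigl(\alpha_N(x)\alpha_N(x^*)-\frac{b(x)b(x^*)}{a_N(x)^2}\Bigr).
\end{equation}

\section{Theta functions and resonances}\label{sec:res}

Jacobi's theta function
\[
\vartheta(\zeta)=\sum_{k\in\Z}(-\zeta)^kp^{k(k-1)/2}=(1-\zeta)\prod_{k\ge1}(1-p^k)(1-p^k\zeta)(1-p^k/\zeta)
\]
satisfies
\begin{equation}\label{eq:quasi}
\vartheta(q^m\zeta)=(-\zeta)^mq^{m(m+1)/2}\vartheta(\zeta).
\end{equation}

\begin{lemma}\label{lem:theta}
For $|\log|\zeta||\le3\ell$ we have
$|\vartheta(\zeta)|=\dist(\zeta,p^\Z)\exp\bigl((\log|\zeta|)^2/(2y)+O(\eps/y)\bigr)$.
\end{lemma}

\noindent The proof is in Appendix~\ref{app}. Let $n$ be a large multiple of $8$. In this section $\theta$ lies within distance $n^{-3/2}$ of the rectangle
\[
Q=\{|\Re\theta-\theta_0|\le\delta,\ \ \ell\le ny\le4\ell\}.
\]
Constants $C_\eps$ and powers of $n$ are absorbed into factors $e^{O(\eps n)}$. Put
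\[
N_0=n/8,\quad \tilde L=L_{N_0},\quad w_N=e^{L_N}/\lambda,\quad w=w_{N_0},\quad j=\lceil4\eps n/\ell\rceil,\quad x_0=q^j/w .
\]
By \eqref{eq:tame} we may assume $|\log|w|-\ell|\le\eps/2$. Then $3\eps\le\ell+\log|x_0|\le17\eps$.

\subsection{Approximation by a theta function}

We consider indices $N\ge N_0$ with $|x_0^*|\ge e^{-2y}|x_0|$. For these, $L_N$ is defined, $w_N=w+O(e^{-cn})$, and $(N,x)$ is admissible when $|\log|x/x_0||\le3\eps/2$. Write $\log d_N-L_N=\sum_{k\ne0}c_kx^k$ and set $h_N(x)=\sum_{k\ne0}c_kx^k/(q^k-1)$, so that
\begin{equation}\label{eq:h}
\log d_N(x)=L_N+h_N(qx)-h_N(x).
\end{equation}
At logarithmic distance at least $\eps/4$ from the boundary of the admissible annulus we have $h_N=O(\eps n)$. To see this, use $|q^k-1|\ge\frac12\min(1,|k|y)$ and $|\log d_N-L_N|\le2\eps$. Apply Cauchy--Schwarz and Parseval to the terms $|k|\le1/y$, and Cauchy's estimate to the others.

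\begin{lemma}\label{lem:model}
Let $K_N$ be the constant Laurent coefficient of $e^{-h_N}\alpha_N$. Then $|K_N|=e^{O(\eps n)}$, and for $|\log|x/x_0||\le\eps/2$,
\[
\alpha_N(x)=K_Ne^{h_N(x)}\vartheta(pw_Nx)+O(e^{-2\gamma N+C\eps n}).
\]
\end{lemma}

\begin{proof}
Let $u=e^{-h_N}\alpha_N-K_N\vartheta(pw_Nx)=\sum u_kx^k$, so $u_0=0$. By \eqref{eq:contr}, \eqref{eq:alpha}, \eqref{eq:quasi}, \eqref{eq:h} and Lemma~\ref{lem:f},
\[
\sum_kv_kx^k:=u(qx)+w_Nx\,u(x)=O(e^{-2\gamma N+C\eps n})\qquad(|\log|x/x_0||\le\eps).
\]
Fix a radius $r$ in the smaller annulus and put $u_k'=|u_k|r^k$, $v_k'=|v_k|r^k$ and $\sigma=\log(|w_N|r)\in[\eps,20\eps]$. By Cauchy's estimate $\sum v_k'=O(e^{-2\gamma N+C\eps n})$. The relation $q^ku_k+w_Nu_{k-1}=v_k$ gives
\[
u_k'\le e^{\sigma-ky}u_{k-1}'+v_k'\quad(k\ge1),\qquad u'_{k-1}\le e^{-\sigma}(u_k'+v_k')\quad(k\le0).
\]
Hence $\sum u_k'\le\bigl(\sum v_k'\bigr)\sum_{k\ge0}(e^{k\sigma-k^2y/2}+e^{-k\sigma})\le e^{C\eps n}\sum v'_k$. This proves the expansion.

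The upper bound on $K_N$ follows from Lemma~\ref{lem:f}. For the lower bound let $x$ maximize $\|\vf\|$ on $|x|=|x_0|$. By the maximum principle, $\|\vf(x)\|\ge1$ and $\|\vf(x)\|\ge\|\vf(p^Mx)\|$ for all $M\geq0$. Now $\vf(x)$ is $A_M(p^Mx)\vf(p^Mx)$ times a scalar of modulus at most $1$, and its $\vs$-coordinate is $-b(x)$. Therefore
\[
|b(x)|\le\bigl(C_\eps e^{-\gamma M/2}+C_{\eps,M}\,\delta\bigr)\|\vf(x)\|.
\]
Choose $M$ large and then $\delta$ small. By \eqref{eq:alpha} we get $|\alpha_N(x)|\ge1/C_\eps$. The expansion and Lemma~\ref{lem:theta} then give $|K_N|\ge e^{-C\eps n}$.
\end{proof}

Put $h=h_{N_0}$ and $\alpha(x)=K_{N_0}e^{h(x)}\vartheta(pwx)$. These are holomorphic in $\theta$ on all of $Q$, and $\alpha(x_0)=0$. On the annulus of Lemma~\ref{lem:model}, that lemma and \eqref{eq:contr} give the first of the statements
\begin{equation}\label{eq:model}
\alpha_N=\alpha+O(e^{-cn}),\qquad |b|=e^{O(\eps n)}\ \text{ at the zeros of }\alpha .
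\end{equation}
The second follows from the first, \eqref{eq:alpha} and Lemma~\ref{lem:f}.

\begin{lemma}\label{lem:factor}
There is a holomorphic function $\omega$ on $Q$, with $|\omega|=e^{O(\eps n)}$, such that whenever $x_0^*=x_0$,
\[
a_N(x_0)=\omega\,e^{N\tilde L-2h(x_0)}\bigl(1+O(e^{-cn})\bigr).
\]
\end{lemma}

\begin{proof}
We have $h=O(\eps n)$ on the annulus $-\ell+2\eps\le\log|x|\le\ell/4$. For $N\ge N_0$ and $x,x^*$ in this annulus, let $B_N(x)=a_N(x)e^{h(x)+h(x^*)-N\tilde L}$. By \eqref{eq:h}, $B_{N+1}(x)/B_N(qx)=d_N(x)/d_{N_0}(x)$. Together with \eqref{eq:contr} and $B_N(x^*)=B_N(x)$, this gives
\begin{equation}\label{eq:B}
B_{N+1}(x)=B_N(qx)\bigl(1+O(e^{-cn})\bigr)=B_N(x)\bigl(1+O(e^{-cn})\bigr).
\end{equation}
We use the two relations alternately to pass from $B_N(x_0)$ to $B_{N_0}(x)$, at a point with $\log|x|=-N_0y/2+O(y)$.

The function $B_{N_0}$ has no zeros on the annulus $-N_0y\le\log|x|\le0$, whose width is at least $\ell/9$. Its winding number vanishes by the symmetry $x\mapsto x^*$. The difference $\log B_{N_0}(qx)-\log B_{N_0}(x)$ has mean zero, so it is $O(e^{-cn})$ by \eqref{eq:B}. Dividing its Laurent coefficients by $q^k-1$, we see that near the middle circle $\log B_{N_0}$ is within $O(ne^{-cn})$ of its mean. Let $\omega$ be the exponential of that mean. Its size follows from Lemma~\ref{lem:cone}.
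\end{proof}

\subsection{Resonances}

A \emph{resonance} is a point $\theta_\nu$ at which $w^2p^m=1$ for some integer $m=m_\nu$. Then $m=2\ell/y+O(\eps n)$. By \eqref{eq:tame}, the logarithmic derivative of $w^2p^m$ is $im+O_\eps(1)$. It follows that there are $O(n^2)$ resonances, at mutual distances at least $cn^{-2}$. One of them, which we call $\theta_*$, has $m=n$ and $\Re\theta_*=\theta_0+O(1/n)$.

Let $D_\nu$ be the open disc of radius $n^{-4}$ around $\theta_\nu$. In $D_\nu$ the quantity $\dist(w^2,p^\Z)$ is comparable to $n|\theta-\theta_\nu|$, and outside the discs it is at least $cn^{-3}$. We move the sides of $Q$ by $O(n^{-2})$ so that they avoid the closed discs of both $E$ and $\bar E$.

\begin{definition}\label{def:res}
A \emph{resonant continuation} of $F$, of strength $\tau$ and with residues $r_\nu$, is a holomorphic function $\hat F$ on $Q\setminus\bigcup D_\nu$ with the following properties.
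\begin{enumerate}
\item[(i)] $\hat F-F^\sharp=O(e^{-\tau/y+C\eps n})$, where $F^\sharp$ is a $(\tau-C\eps)$-extension of $F$ that does not depend on $n$.
\item[(ii)] On $\partial D_\nu$, the function $\hat F-r_\nu/(\theta-\theta_\nu)$ is within $O(e^{-\tau/y-cn})$ of a function holomorphic on $\overline{D_\nu}$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:L}
$L$ has a resonant continuation of strength $\tau=4\gamma\ell$, with residues
\[
r_\nu=\Res_{\theta_\nu}\ U(\theta)\,\frac{\lambda^{-2m}p^{m^2}}{1-w^2p^m},
\]
where $U$ is holomorphic on $Q$ and $|U|=e^{O(\eps n)}$.
\end{prop}

\begin{proof}
Let $\theta$ lie outside the discs. Choose $m$ with $|\log|w^2p^m||\le y$ and put $N=m+1-2j$. Then $x_0^*=w^2p^mx_0$ and $2\gamma N=\tau/y+O(\eps n)$. We work on the disc $|x-x_0|\le n^{-4}$. By Lemmas~\ref{lem:theta} and~\ref{lem:model} and Rouch\'e's theorem, $\alpha_N$ has exactly one zero $\xi$ there, and
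\[
\xi=q^j/w_N+O(e^{-\tau/y+C\eps n}),\qquad|\alpha_N(x)|=|x-\xi|\,e^{O(\eps n)},\qquad|\alpha_N(x^*)|=e^{O(\eps n)}.
\]
Only the last estimate uses $\dist(w^2,p^\Z)\ge cn^{-3}$. By \eqref{eq:W}, the zeros of $W$ are the solutions of
\[
\alpha_N(x)=Y(x),\qquad Y(x):=\frac{b(x)b(x^*)}{a_N(x)^2\alpha_N(x^*)}=O(e^{-\tau/y+C\eps n}).
\]
So $W$ has exactly one zero $\hat x$ in the disc, it is simple, and
\begin{equation}\label{eq:xhat}
\hat x=\xi+Y(\xi)/\alpha_N'(\xi)+O(e^{-2\tau/y+C\eps n}).
\end{equation}
As a simple zero of $W$, the point $\hat x$ does not depend on the choice of $m$ and is holomorphic in $\theta$. Define $\hat L=\tilde L-\log(\hat x/x_0)$. Then $\hat L-L_N=-\log(\hat xw_Np^j)=O(e^{-\tau/y+C\eps n})$, and (i) follows from \eqref{eq:LN} and Lemma~\ref{lem:ext}(c).

On $\overline{D_\nu}$ take $m=m_\nu$. Then $\xi$ is defined and holomorphic on the whole disc, and so is $\tilde L-\log(\xi/x_0)$. In the second term of \eqref{eq:xhat} we replace $\xi$ by $x_0$ and $\alpha_N$ by $\alpha$. Both changes are $O(e^{-cn})$, by \eqref{eq:model}. Thus on $\partial D_\nu$, up to a holomorphic function and an error $O(e^{-\tau/y-cn})$, the function $\hat L$ equals
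\[
-\frac{b(x_0)\,b(x_0^*)}{a_N(x_0)^2\;x_0\alpha'(x_0)\;\alpha(w^2p^mx_0)} .
\]
This is meromorphic on $\overline{D_\nu}$. Its only pole is simple and lies at $\theta_\nu$, where $x_0^*=x_0$. The residue is that of
\[
\Bigl(\frac{b(x_0)}{a_N(x_0)\,x_0\alpha'(x_0)}\Bigr)^2\frac1{1-w^2p^m}.
\]
We insert Lemma~\ref{lem:factor}, whose relative error is allowed by (ii), and use $e^{-2m\tilde L}=\lambda^{-2m}p^{m^2}$ at $\theta_\nu$. This gives the claim with
\[
U=\Bigl(\frac{b(x_0)\,e^{2h(x_0)+(2j-1)\tilde L}}{\omega\,x_0\alpha'(x_0)}\Bigr)^2 .
\]
Every factor is holomorphic on $Q$ and has modulus $e^{O(\eps n)}$, by \eqref{eq:model} and Lemmas~\ref{lem:theta}--\ref{lem:factor}.
\end{proof}

\begin{prop}\label{prop:S}
Let $\lambda>1$, $S=S(E,\cdot)$ and $\tau=2\gamma\ell$. Then $R(S,\theta_0)\ge\tau$, and $S$ has a resonant continuation of strength $\tau$ with $|r_\nu|=\exp(-\tau/\Im\theta_\nu+O(\eps n))$.
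\end{prop}

\begin{proof}
Let $x_1,\dots,x_4$ be $1,-1,q^{1/2},-q^{1/2}$, where $q^{1/2}=e^{-i\theta/2}$. For real $\theta$, $\lambda>1$ and $\Phi$ analytic near $\Sigma_\theta$, the four-trace formula of \cite{GK} reads, in our notation,
\[
\int_{\Sigma^-_\theta}\Phi'(s)\,\dd s=\mathsf t_1-\mathsf t_2-\mathsf t_3-\mathsf t_4 .
\]
Here $\mathsf t_i=\sum_k\Phi(H_{\theta,x_i})(k,-k)$ for $i=1,2$, and $\mathsf t_i=\sum_k\Phi(H_{\theta,x_i})(k,1-k)$ for $i=3,4$.

Take $\Phi(s)=\log(E-s)$, first with $E$ large. Then $e^{\mathsf t_i}$ is the limit, over symmetric boxes, of the ratio of the determinants of $E-H_{\theta,x_i}$ on even and on odd functions. Let $\psi$ solve $H_{\theta,x_i}\psi=E\psi$ and decay at $+\infty$. Expanding the determinants along the first row gives
\[
e^{\mathsf t_i}=\frac{(E-2\lambda x_i)\psi_0-2\psi_1}{\psi_0}\quad(i=1,2),\qquad e^{\mathsf t_i}=\frac{\psi_0-\psi_1}{\psi_0+\psi_1}\quad(i=3,4).
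\]
The vector $\vu_i=(\psi_0,\psi_1)$ spans the unstable line at $x_i$. By analytic continuation in $E$ we obtain, for all $E\notin\Sigma_\theta$,
\begin{equation}\label{eq:S}
e^{S}=\prod_{i=1}^4\frac{k_i(\vu_i)}{k_i'(\vu_i)},
\end{equation}
where $k_i,k_i'$ are linearly independent linear forms that do not depend on $\theta$. Neither vanishes on $\vu_i$, since otherwise $\psi$ would reflect to an even or odd eigenfunction with eigenvalue $E$.

For $M|y|<\ell-2\eps$, define $S_M$ by \eqref{eq:S} with $\vu_i$ replaced by $\vv_i=A_M(p^Mx_i)\ve(p^Mx_i)$, taking the logarithm near $S(\theta_0)$. The vector $\vv_i$ is proportional to $\vg_M(q/x_i)$. By Lemma~\ref{lem:cone}, $S_{M+1}-S_M=O_\eps(e^{-2(\gamma-\eps)M})$, and $S_M\to S$ on the real axis. Lemma~\ref{lem:ext} gives $R(S,\theta_0)\ge\tau$.

Define $\hat S$ in the same way with $\vf(x_i)$ in place of $\vu_i$. Choose $M$ with $|\log|p^M/x_0||\le y$, constant on each disc. Then $M\ge N_0$, $2\gamma M=\tau/y+O(\eps n)$, and $\vf(x_i)$ is proportional to $A_M(p^Mx_i)\vf(p^Mx_i)$. We apply \eqref{eq:det} to this vector and $\vv_i$, once with the forms $k_i,k_i'$, and once with $k_i'$ and the form $\langle\ve(q/x_i),\cdot\rangle$ that defines $\alpha_M$. Since $x_i^2\in p^\Z$, we have $|\alpha(p^Mx_i)|=e^{O(\eps n)}$ outside the discs. There \eqref{eq:model} gives
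\[
\hat S=S_M+\sum_{i=1}^4\frac{k_i\wedge k_i'}{k_i(\vv_i)k_i'(\vv_i)}\,\frac{b(p^Mx_i)}{\alpha(p^Mx_i)}+O(e^{-\tau/y-cn}),
\]
and $|k_i(\vv_i)k_i'(\vv_i)|=e^{\tau/y+O(\eps n)}$. This proves (i).

At a resonance $w=\pm q^{m/2}$, so $wx_i\in p^\Z$ for exactly one $i$. Exactly one term of the sum therefore has a pole in $\overline{D_\nu}$, namely a simple pole at $\theta_\nu$. This proves (ii). The size of the residue follows from \eqref{eq:model} and Lemma~\ref{lem:theta}.
\end{proof}

\section{Residue sums. Proof of the main theorems}\label{sec:contour}

\subsection{Two estimates}

\begin{lemma}\label{lem:sum}
Let $F$ be a sum of at most two functions, each of which has a resonant continuation of strength $\tau$ for $E$ or for $\bar E$. Suppose that $R(F,\theta_0)>\tau'>\tau$. Then for every holomorphic $G$ on $Q$,
\begin{equation}\label{eq:sum}
\Bigl|\sum_{\theta_\nu\in Q}r_\nu G(\theta_\nu)\Bigr|\le e^{C\eps n}\max_{\partial Q}|G|e^{-\tau/y}+e^{-cn}\max_Q|G|e^{-\tau/y}.
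\end{equation}
The sum includes the resonances of both summands, and $c$ may depend on $\tau'$.
\end{lemma}

\begin{proof}
Let $\hat F$ be the sum of the continuations and $F^\flat$ a $\tau'$-extension of $F$. By (i) and Lemma~\ref{lem:ext}(b), $\hat F-F^\flat=O(e^{-\tau/y+C\eps n})$ on $\partial Q$. By Stokes' theorem, $|\oint_{\partial Q}F^\flat G\,\dd\theta|\le2\iint_Q|G\,\bar\partial F^\flat|$, which is bounded by the last term of \eqref{eq:sum}. By Cauchy's theorem and (ii), applied to each summand separately, $\oint_{\partial Q}\hat FG\,\dd\theta$ equals $2\pi i\sum r_\nu G(\theta_\nu)$ up to an error of the same size.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that numbers $r_\nu$, attached to the resonances of $E$ only, satisfy \eqref{eq:sum} for all $G$, with some $\tau>2\ell^2$. Then $|r_*|\le e^{-\tau/y_*-cn}$, where $y_*=\Im\theta_*$.
\end{lemma}

\begin{proof}
Let $\Delta=\tau-2\ell^2>0$ and
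\[
G(\theta)=\frac{\vartheta(w^2)}{\theta-\theta_*}\exp\Bigl(\frac\Delta{y_*}+\frac{i\Delta(\theta-\theta_*)}{y_*^2}-\frac{n(\theta-\theta_*)^2}{\delta^2}\Bigr).
\]
This function vanishes at all resonances except $\theta_*$. By Lemma~\ref{lem:theta}, $|G(\theta_*)|=e^{\tau/y_*+O(\eps n)}$ and
\[
|G|e^{-\tau/y}\le\exp\Bigl(C\eps n-\frac{\Delta(y-y_*)^2}{y\,y_*^2}-\frac{n(\Re\theta-\Re\theta_*)^2}{\delta^2}\Bigr).
\]
Since $ny_*=2\ell+O(\eps)$, the right side is at most $e^{C\eps n}$ on $Q$ and at most $e^{C\eps n-cn}$ on $\partial Q$. For small $\eps$ the claim follows from \eqref{eq:sum}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:leb}}

Duality leaves $S$ unchanged, so let $\lambda>1$. Then $2\gamma\ell>2\ell^2$. If $R(S,\theta_0)>2\gamma\ell$, Lemmas~\ref{lem:sum} and~\ref{lem:one} contradict the size of the residues in Proposition~\ref{prop:S}, once $\eps$ is small. The same proposition gives the opposite inequality. \qed

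\subsection{Anisotropic case: proof of Theorem~\ref{thm:lyap} for $\lambda\ne1$}

The argument up to \eqref{eq:half} holds for all $\lambda\ge1$. In view of \eqref{eq:lower}, suppose that $R(\gamma(E,\cdot),\theta_0)>4\gamma\ell$. By semicontinuity, the corresponding inequality holds at all irrational points of an interval $J\ni\theta_0$.

Either $e^{2L^--2L}\notin p^\Z$ at some irrational point of $J$, or, by Baire's theorem, $e^{2L^--2L}=p^k$ on a subinterval for a fixed $k$. Neither property is affected by the ambiguity in $L$. After moving $\theta_0$, we are therefore in one of two cases.

\emph{Case 1: $e^{2L^--2L}\notin p^\Z$ at $\theta_0$.} Put $F=L+L^-$ and $\rho=(w^-/w)^2$.

\emph{Case 2: $\Im L$ is affine near $\theta_0$.} Put $F=L$ and $\rho=-1$.

In both cases $R(F,\theta_0)=R(\gamma(E,\cdot),\theta_0)>4\gamma\ell$. We claim that $|\vartheta(\rho)|=e^{O(\eps n)}$ on $Q$. Indeed $|\rho|=1$ on the real axis, so $|\log|\rho||\le C_\eps y$ by \eqref{eq:tame}. Hence $|\rho-p^k|\ge y/2$ for $|k|\ge C_\eps+1$. For the finitely many other $k$, the distance $|\rho-p^k|$ is bounded below by continuity, once $\delta$ is small. The claim follows from Lemma~\ref{lem:theta}.

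Write $z=w^2$. We apply Lemma~\ref{lem:sum} and Proposition~\ref{prop:L} with the test function
\[
G\cdot\frac{\vartheta(\rho z)}{U\,\vartheta(\rho)} .
\]
The second factor is at most $e^{2\ell^2/y+C\eps n}$ in modulus. In Case~1 it vanishes at all resonances of $\bar E$. At a resonance of $E$ we have $z=q^m$, and \eqref{eq:quasi} evaluates it. Consequently \eqref{eq:sum} holds for all $G$, summed over the resonances of $E$ only, with
\begin{equation}\label{eq:half}
\tau=4\gamma\ell-2\ell^2=2\ell^2+4\ell\log\lambda,\qquad r_\nu=\Res_{\theta_\nu}\frac{(-\rho/\lambda^2)^m\,p^{m(m-1)/2}}{1-zp^m}.
\end{equation}
Since $m=2\ell/y+O(\eps n)$, we have $|r_*|=e^{-\tau/y_*+O(\eps n)}$. If $\lambda>1$, then $\tau>2\ell^2$, and this contradicts Lemma~\ref{lem:one}. \qed

\subsection{Isotropic case: proof of Theorem~\ref{thm:lyap} for $\lambda=1$}

Now $\tau=2\ell^2$ in \eqref{eq:half}. The numbers $r_\nu$ are the residues of $\theta\mapsto\Lambda(z)$, where $\Lambda$ is the Appell--Lerch sum
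\[
\Lambda(\zeta)=\frac1{\vartheta(\rho)}\sum_{m\in\Z}\frac{(-\rho)^mp^{m(m-1)/2}}{1-\zeta p^m}.
\]
Subtracting the series for $\vartheta(\rho)$ and shifting $m$ gives $\Lambda(\zeta)-1=-(\zeta/\rho)\Lambda(q\zeta)$. By iteration, for every $M\geq1$,
\begin{equation}\label{eq:iter}
\Lambda(z)=\sum_{k=1}^Mt_k-t_M\,\Lambda(p^Mz),\qquad t_k=(-1)^{k-1}(\rho/z)^kq^{k(k+1)/2}.
\end{equation}
On $\partial Q$ we have $|1-zp^m|\ge cn^{-3}$ for all $m$, so $|\Lambda(p^Mz)|\le e^{C\eps n}$ uniformly in $M\ge0$. The functions $t_k$ are holomorphic on $Q$ and on the rectangle between $Q$ and the real axis. On both, for $k\le2n$,
\begin{equation}\label{eq:tk}
\log|t_k|=-2\ell k+\tfrac12k^2y+O(\eps n).
\end{equation}

Let $\Gamma(\theta)=e^{-\kappa n(\theta-\theta_0)^2}$ with $\kappa=5\ell/\delta^2$, and take $G=\Gamma/(t_n\vartheta(\rho))$. More precisely, $r_\nu/\vartheta(\rho)$ is the residue of $\Lambda(z)$ with the normalization above, so the sum in \eqref{eq:sum} is the sum of the residues of $\Lambda(z)\Gamma/t_n$. By \eqref{eq:tk},
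\[
|G|e^{-2\ell^2/y}\le\exp\Bigl(C\eps n-\frac{(ny-2\ell)^2}{2y}-\kappa n(\Re\theta-\theta_0)^2\Bigr).
\]
This is at most $e^{C\eps n}$ on $Q$ and at most $e^{C\eps n-\ell n/2}$ on $\partial Q$. So \eqref{eq:sum} gives
\begin{equation}\label{eq:small}
I:=\oint_{\partial Q}\Lambda(z)\,\frac{\Gamma}{t_n}\,\dd\theta=O(e^{-cn}).
\end{equation}

We now evaluate $I$ directly. By \eqref{eq:tk}, $|1/t_n|$ and $|t_k/t_n|$ are at most $e^{4\ell n+C\eps n}$. Thanks to $\Gamma$, the vertical sides and their prolongations to the real axis contribute $O(e^{-cn})$. Up to such errors, the horizontal integrals $I_k=\int(t_k/t_n)\Gamma\,\dd\theta$ therefore do not depend on the height.

We use \eqref{eq:iter} with $M=2n$ on the bottom side of $Q$ and with $M=n/2$ on the top side. In both cases $|t_M/t_n|=e^{-\ell n/2+O(\eps n)}$, so the remainder is negligible. The terms $k\le n/2$ cancel, and we are left with
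\[
I=\sum_{n/2<k\le2n}I_k+O(e^{-cn}),\qquad I_n=\sqrt{\pi/(\kappa n)}+O(e^{-cn}).
\]
For $k\neq n$ write $t_k/t_n=\pm e^{\phi_k}$, where
\[
\phi_k(\theta)=(k-n)\bigl(\log(\rho/z)-\tfrac i2(k+n+1)\theta\bigr).
\]
We integrate along the real axis if $k>n$, and along the top of $Q$ if $k<n$. In both cases $\Re\phi_k\le-\ell|k-n|/2$. By \eqref{eq:tame}, $|\phi_k'|\ge n|k-n|/2$ and $|\phi_k''|\le C_\eps|k-n|$. Since $\int|\Gamma'|\,|\dd\theta|=O(1)$, one integration by parts gives
\[
I_k=O(n^{-1}e^{-\ell|k-n|/2})+O(e^{-cn}).
\]
Thus $I=\sqrt{\pi/(\kappa n)}+O(1/n)$, which contradicts \eqref{eq:small} as $n\to\infty$. \qed

\appendix

\section{Proofs of Lemmas~\ref{lem:ext} and~\ref{lem:theta}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
(a) Suppose that $F$ has a $\tau$-extension. Differentiating the Cauchy--Pompeiu formula bounds $|F^{(k)}|$ near $\theta_0$ by a constant times
\[
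k!\Bigl(C^k+\int_0^\infty e^{-\tau/y}y^{-k-1}\dd y\Bigr)=O\bigl((k!)^2\tau^{-k}\bigr).
\]
Conversely, let $\tau<\tau'<\tau''<R(F,\theta_0)$. Let $\chi$ be smooth, equal to $1$ on $[-\tau',\tau']$ and supported in $(-\tau'',\tau'')$. Put
\[
F^\sharp(t+iy)=\sum_{k\ge0}\chi(ky)F^{(k)}(t)\frac{(iy)^k}{k!}.
\]
For $k|y|\le\tau''$ we have $k!\,(|y|/\tau'')^k=O(k^{1/2}e^{-k})$. So the $k$-th term and its first derivatives are $O(k^4e^{-k})$. In $\bar\partial F^\sharp$ the sum telescopes, and only terms with $(k+1)|y|\ge\tau'$ remain. Hence $\bar\partial F^\sharp=O(e^{-\tau/|y|})$.

(b) Let $u$ be the difference, and let $\theta_1$ be near $\theta_0$ with $y_1=\Im\theta_1>0$. Fix a small $\eta>0$. On the rectangle $|\Re(\theta-\theta_1)|\le\eta$, $0\le y\le2y_1$, put
\[
V(\theta)=\exp\Bigl(\frac{i\tau(\theta-\theta_1)}{y_1^2}-\frac{2\tau(\theta-\theta_1)^2}{\eta^2y_1}\Bigr).
\]
The product $uV$ vanishes on the bottom side and is $O(e^{-\tau/y_1})$ on the other three sides. Inside, $V\bar\partial u=O(e^{-\tau/y_1})$, because $1/y+(y-y_1)/y_1^2\ge1/y_1$. The Cauchy--Pompeiu formula for $uV$ at $\theta_1$ gives the claim.

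(c) Let $\tau/\tau_1<\tau'<\tau_2$. Take $F^\sharp=F_0+\sum_{N\ge1}\chi(Ny)(F_N-F_{N-1})$, where $\chi=1$ on $[-\tau',\tau']$ and $\chi$ is supported in $(-\tau_2,\tau_2)$. Only indices at least $\tau'/|y|$ contribute to $\bar\partial F^\sharp$. Only indices at least $\min(N,\tau'/|y|)$ contribute to $F^\sharp-F_N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
By \eqref{eq:quasi} we may assume $|\log|\zeta||\le y/2$. Then $|1-\zeta|$ and $\dist(\zeta,p^\Z)$ agree up to a factor $O(1/y)$. The rest of the product formula consists of three products $\prod_{j\ge0}(1-ap^j)$ with $|a|\le e^{-y/2}$. Each has logarithm $-\sum_{k\ge1}a^k/(k(1-p^k))$. The terms with $k\le1/\eps$ sum to $O_\eps(1)$ near $\theta_0$, because $\theta_0$ is irrational. The others sum to at most
\[
\sum_{k>1/\eps}\frac1{2k\sinh(ky/2)}\le\sum_{k>1/\eps}\frac1{k^2y}=O(\eps/y).\qedhere
\]
\end{proof}

\end{document}
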